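# Exact phase transition and RG fixed point in hypercuboidal spin foam quantum gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the 4d EPRL-FK spin foam model, restricted to quantum cuboids and to large-spin amplitudes, have indicated a phase transition and a UV-attractive fixed point in the face amplitude exponent $\alpha$. We prove both, starting from the exact amplitudes and summing over all spins. A block of $N^4$ hypercuboids with macroscopic boundary areas has a transition at exactly $\alpha_N=\frac34(1-N^{-2})$. Above it the large-spin approximation is asymptotically exact. Below it that approximation diverges, a single hypercuboid takes up the whole geometry, and coarse graining closes without truncation. The RG step defined by the volume variance has a UV-attractive fixed point for every $N\ge2$. These fixed points tend to $3/4$, and for $N\ge3$ they do not restore vertex displacement symmetry.

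## I. Motivation

Whether spin foam models define a continuum theory of quantum gravity depends on their phases and on their renormalization group (RG) flow. For the 4d EPRL-FK model [1], much of what is known about these questions comes from the restriction to quantum cuboids introduced by Bahr and Steinhaus [2].

In [3] these authors coarse grained 16 hypercuboids into one. Their Monte Carlo data show a change of the dominant states near $\alpha\approx0.56$ and a UV-attractive fixed point at $\alpha\approx0.64\pm0.04$. They suggested that diffeomorphism symmetry is restored there. The fixed point was found again numerically for other boundary states [4] and with curvature included [5]. Under a conjecture on the Laplacian, Steinhaus and Thürigen derived a jump of the spectral dimension on infinite lattices at the scale-invariant coupling [6]. For unconstrained spins that coupling is $3/4$ [2]. See [7] for reviews, and [8] for a different condensation mechanism that arises when 2-complexes are summed over.

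The results of [3–6] rest on numerics or on a conjecture. They also replace each amplitude by its large-spin form, although the state sum reaches down to spin zero. The exact amplitude has been computed numerically for a single vertex at small spins [9].

In this article we keep the cuboid restriction and remove these other limitations. We bound the exact amplitude uniformly in all six spins and sum the bound scale by scale, as in the power counting of Feynman graphs [10]. This gives the critical coupling in closed form (Theorem 1) and proves the existence of the fixed point (Theorem 2). The phase at small $\alpha$ is an interacting analogue of condensation in balls-in-boxes models [11].

## II. Spin foam amplitudes on a hypercubic lattice

### A. The model

We use the Riemannian model with rational Barbero–Immirzi parameter $0\le\gamma<1$. A spin $j\ge0$ is allowed if both $j^\pm=\frac{1\pm\gamma}{2}j$ lie in $\frac12\mathbb Z$. The allowed spins are the non-negative multiples of a smallest positive one.

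A hypercuboid carries six spins $j_p$, one for each coordinate plane $p$. The planes form three complementary pairs $\{p,\bar p\}$, such as $\{xy,zt\}$. We call the union of two such pairs a *cycle* $c$. There are three cycles.

Label the eight boundary cuboids by their normals, regarded as quaternions $a\in\{\pm1,\pm\mathbf i,\pm\mathbf j,\pm\mathbf k\}$. Two cuboids with $b\ne\pm a$ are joined by a link with axis $\mathbf n_{ab}=a^{-1}b\in\mathbb R^3$. The cuboids $\pm a$ are of the same *type* $\mu$.

The four types and the six planes are the nodes and edges of the complete graph $K_4$. Complementary planes are opposite edges. The three edges at a node carry mutually orthogonal axes, and so do the three edges of a triangle.

With normalized Haar measure and spin-$\frac12$ coherent states, define

$$
W_j=\prod_{\{a,b\}}\langle \mathbf n_{ab}|g_a^{-1}g_b|\mathbf n_{ab}\rangle^{2j_{ab}},\qquad
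\nu_\mu=\int dg\prod_{i=1}^3|\langle \mathbf n_i|g|\mathbf n_i\rangle|^{4j_i},\qquad
\mathcal B(j)=\frac{\int d^8g\;W_j}{\prod_\mu\nu_\mu}. \tag{1}
$$

Here $\nu_\mu$ is the squared norm of the cuboid intertwiner of type $\mu$, whose spins are $j_1,j_2,j_3$. The numerator of $\mathcal B$ is the vertex integral of [2], with each $g_a$ shifted so that one critical point lies at the identity. It is real. Indeed, conjugation reverses all axes, and this is undone by relabelling $a\to a^{-1}$ and substituting $g_{\pm a}\to g_{\pm a}a$ for $a=\mathbf i,\mathbf j,\mathbf k$.

The exact dressed amplitude of [2,3] is

$$
\hat{\mathcal A}^{(\alpha)}(j)=\mathcal B(j^+)\,\mathcal B(j^-)\prod_pD(j_p)^\alpha,\qquad D(j)=(2j^++1)(2j^-+1). \tag{2}
$$

Below, $C$ denotes positive constants and $\asymp$ means equality up to such constants. Unless stated otherwise, they may depend on $\gamma$, the lattice and the boundary shape, and they are locally uniform in $\alpha$.

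### B. Large spins

We use one published result on the amplitude ([2]; see also Eqs. (13)–(16) of [6]). When all spins grow with bounded ratios,

$$
\nu_\mu\sim C\,[(j_1+j_2)(j_2+j_3)(j_1+j_3)]^{-1/2},\qquad \int W_j\sim C\,\mathrm{Re}\,(\det H)^{-1/2},
$$

$$
\det H=\prod_c\Big(\prod_{p\in c}j_p\sum_{p\in c}j_p^{-1}\Big)\prod\big[(j_1+j_2)(j_2+j_3)(j_1+j_3)+(i-1)j_1j_2j_3\big].
$$

The last product runs over the four triples of planes that share a direction. The critical points are nondegenerate and independent of the spins, so the stationary phase estimate is uniform for bounded ratios [12].

For these four triples put $u_\mu=j_1j_2j_3/[(j_1+j_2)(j_2+j_3)(j_1+j_3)]\in(0,\frac18]$. The twelve sums $j_p+j_q$ cancel against the norms. Thus $\hat{\mathcal A}^{(\alpha)}=(C+o(1))\hat{\mathcal A}_\infty$, where

$$
\hat{\mathcal A}_\infty(j)=h\,\frac{\prod_pj_p^{2\alpha-2}}{\prod_c\sum_{p\in c}j_p^{-1}},\qquad
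h=\Big(\mathrm{Re}\prod_\mu\big(1+(i-1)u_\mu\big)^{-1/2}\Big)^2. \tag{3}
$$

Let $\tan\vartheta_\mu=u_\mu/(1-u_\mu)\le\frac17$. Then $\tan(\frac12\sum\vartheta)\le\frac7{24}$, and

$$
\frac{\partial\ln h}{\partial u_\mu}=\frac{1-2u_\mu-\tan(\frac12\sum\vartheta)}{1-2u_\mu+2u_\mu^2}>0. \tag{4}
$$

Hence $1\le h\le h_{\max}$, with the maximum attained at equal spins. In particular,

$$
\hat{\mathcal A}_\infty(j)\asymp\prod_pj_p^{2\alpha-2}\prod_c\min_{p\in c}j_p. \tag{5}
$$

### C. Arbitrary spins

The upper bound in (5) extends to the exact amplitude, however unequal the spins are.

**Lemma 1.** *For all spins, with $d_p=2j_p+1$,*

$$
\frac{\int d^8g\,|W_j|}{\prod_\mu\nu_\mu}\le C\prod_pd_p^{-1}\prod_c\min_{p\in c}d_p^{1/2}. \tag{6}
$$

*Consequently,*

$$
|\hat{\mathcal A}^{(\alpha)}(j)|\le C\prod_p(1+j_p)^{2\alpha-2}\prod_c\min_{p\in c}(1+j_p). \tag{7}
$$

*Proof.* Let $R_a$ be the rotation defined by $g_a$, and put $\rho=|R_a\mathbf n_{ab}-R_b\mathbf n_{ab}|\le2$. A link factor has modulus $(1-\rho^2/4)^j\le e^{1/2}e^{-d\rho^2/8}$.

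This Gaussian is the probability that $\rho<\epsilon$, for a random radius $\epsilon$ whose $k$-th moment is $C_kd^{-k/2}$. Take independent radii for different links. If the Haar probability of a set of conditions $\rho<\epsilon$ is bounded by a monomial in the radii, the corresponding integral then obeys the same bound with $\epsilon$ replaced by $d^{-1/2}$. We need two such bounds, for orthonormal axes $\mathbf n_1,\mathbf n_2,\mathbf n_3$.

(a) *One frame.* For any unit vectors $\mathbf m_i$, the conditions $|R\mathbf n_i-\mathbf m_i|<\epsilon_i$, $i=1,2$, have probability at most $C\epsilon_1^2\epsilon_2$. This holds because $R\mathbf n_1$ is uniform on the sphere and, given it, $R\mathbf n_2$ is uniform on a great circle.

(b) *A triangle of frames.* The conditions

$$
|R_2\mathbf n_1-R_3\mathbf n_1|<\epsilon_1,\qquad |R_1\mathbf n_2-R_3\mathbf n_2|<\epsilon_2,\qquad |R_1\mathbf n_3-R_2\mathbf n_3|<\epsilon_3
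$$

have probability at most $C(\epsilon_1\epsilon_2\epsilon_3)^2$. To see this, assume that $\epsilon_3$ is the largest radius and that $R_3=1$. The first two conditions have probability at most $C\epsilon_1^2\epsilon_2^2$, which suffices if $\epsilon_3\ge\frac14$.

Otherwise they force $|R_2\mathbf n_1\cdot R_1\mathbf n_2|\le\frac12$. Given these two vectors, $R_2\mathbf n_3$ and $R_1\mathbf n_3$ are independent and uniform on great circles that cross at an angle of at least $\pi/3$. The third condition puts both within $C\epsilon_3$ of a crossing point, which has probability at most $C\epsilon_3^2$.

Next we bound the norms from below. Order the spins of a cuboid so that $d_1\ge d_2\ge d_3$. Restrict the integral for $\nu_\mu$ to rotation vectors with $|\omega_1|\le d_2^{-1/2}$ and $|\omega_2|,|\omega_3|\le d_1^{-1/2}$. There $|R\mathbf n_i-\mathbf n_i|^2\le|\omega\times\mathbf n_i|^2\le3/d_i$, so each of the three factors is at least $\frac14$. Therefore

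$$
\nu_\mu\ge C^{-1}d_1^{-1}d_2^{-1/2}.
$$

In $|W_j|$, bound by one the six links among the cuboids $-1,-\mathbf i,-\mathbf j,-\mathbf k$. Integrate out each of these four cuboids with (a), using its two largest remaining spins. This gives at most $C\prod_\mu\nu_\mu$ and leaves an integral over four frames joined as $K_4$.

Let $q$ be an edge with smallest spin. Let $r$ be an edge with smallest spin in the cycle that avoids $q$. These two edges meet at a node, whose third edge we call $s$. Drop the link $q$ and integrate out that node with (a), obtaining $Cd_s^{-1}d_r^{-1/2}$. Then apply (b) to the remaining triangle. The result is $Cd_qd_r^{1/2}\prod_pd_p^{-1}$. This is (6), because $q$ lies in two cycles.

Finally, (7) follows from $2j^\pm+1\asymp1+j$. ∎

We also need the limit in which only some of the spins grow.

**Lemma 2.** *Let $P$ consist of one plane, or of the three planes of one cuboid. Let the spins $j_P$ grow with bounded ratios while the other spins $j'$ stay fixed. Then $\mathcal B(j_P,j')\prod_{p\in P}d_p$ converges to a number $w_P(j')$ that does not depend on the ratios. Moreover $w_P(0)=1$.*

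*Proof.* Take first $j'=0$, and let $P$ be the three planes of a cuboid of type $0$. A single plane is the special case in which two of these spins vanish. Integrating out the other six cuboids by Schur orthogonality gives $\int W=\nu_0\prod_Pd_p^{-2}$. The other three norms equal $d_p^{-1}$. So $\mathcal B(j_P,0)=\prod_Pd_p^{-1}$ exactly.

In general write $W_j=W_P\,\varphi$, where $W_P$ collects the links in $P$ and $\varphi$ is a fixed continuous function. The function $W_P$ is invariant under the compact group generated by:

- common left multiplication, and the signs $g_a\to-g_a$;
- right rotations about the $P$-axis, at cuboids with exactly one plane in $P$;
- all right rotations, at cuboids with no plane in $P$.

The set $\{|W_P|=1\}$ is a single orbit of this group. Averaging over the group, we may assume that $\varphi$ has a constant value $\varphi_0$ on it.

By (6) and the exact evaluation above, $\int|W_P|\le C\int W_P$. Outside any neighbourhood of the orbit $W_P$ is exponentially small, while $\int W_P$ decays only as a power. Hence $\int W_P\varphi/\int W_P\to\varphi_0$.

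In the same way, for a cuboid with one growing spin $J$, the ratio $\nu(J,j_2,j_3)/\nu(J,0,0)$ tends to the average of the two fixed factors over rotations about the first axis. This average is positive. Combining these limits proves the lemma. ∎

## III. Coarse graining hypercuboids

### A. The phase transition

Consider a block of $N^4$ hypercuboids $v$, with $N\ge2$, and put $M=N^2$. Opposite faces of a cuboid have equal spins, so each plane contains $M$ independent squares $f$. Each square belongs to $M$ hypercuboids.

As in [3], fine areas add up to coarse ones:

$$
\mathcal A'(J)=\sum_{j:\ \sum_{f\in p}j_f=J_p}\ \prod_v\hat{\mathcal A}_v^{(\alpha)}. \tag{8}
$$

A normalization of the embedding map that depends only on $J$ does not change the relative weights of the fine states, so we postpone it to Sec. IV. The large-spin version of (8) is

$$
\mathcal A'_\infty(X)=\int dj\,\prod_p\delta\Big(X_p-\sum_{f\in p}j_f\Big)\prod_v\hat{\mathcal A}_{\infty,v}. \tag{9}
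$$

We take the macroscopic limit $\Lambda\to\infty$ along allowed spins with $J_p/\Lambda\to X_p>0$. The fine spins are not assumed to be large. Define

$$
\alpha_N=\frac34\Big(1-\frac1{N^2}\Big),\qquad
\kappa_+=(12\alpha-9)M^2+6(M-1),\qquad
\kappa_-=3+12M(\alpha-1).
$$

**Theorem 1.**

*(i) The integral (9) is finite if and only if $\alpha>\alpha_N$.*

*(ii) Extended phase. For $\alpha>\alpha_N$,*

$$
\mathcal A'(J)=(C+o(1))\,\Lambda^{\kappa_+}\mathcal A'_\infty(X).
$$

*Expectation values of continuous functions of $j/\Lambda$ converge to those computed from (9).*

*(iii) Collapsed phase. For $\alpha<\alpha_N$,*

$$
\mathcal A'(J)=\big(N^4\zeta_N(\alpha)+o(1)\big)\,\hat{\mathcal A}^{(\alpha')}(J),\qquad \alpha'=1+N^2(\alpha-1). \tag{10}
$$

*The function $\zeta_N$ is independent of $X$, is analytic on $(-\infty,\alpha_N)$, and has at most isolated zeros there. Away from these zeros, (8) is dominated by states in which one hypercuboid has spins $J_p-O(1)$ and all other spins are $O(1)$.*

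Thus, for $\alpha\ne\alpha_N$ and away from the zeros of $\zeta_N$,

$$
\lim_{\Lambda\to\infty}\frac{\ln|\mathcal A'|}{\ln\Lambda}=\max(\kappa_+,\kappa_-). \tag{11}
$$

The slope of this free energy jumps from $12N^2$ to $12N^4$ at $\alpha_N$. In this sense the transition is of first order.

### B. Dominant states: proof of Theorem 1

*Step 1: decomposition into scales.* Let $L$ be the largest integer with $2^L\le\min_pJ_p/M$. Assign to each square the scale

$$
k_f=\min\big(L,\lfloor\log_2(1+j_f)\rfloor\big).
$$

Then $1+j_f\asymp2^{k_f}$, and every plane contains a square of scale $L$. The constraints determine one such spin in each plane. So at most $C2^{\sum k_f-6L}$ states have a given assignment $k$.

The level sets $S_\ell=\{f:k_f\ge\ell\}$, $1\le\ell\le L$, decrease with $\ell$ and meet every plane. For a set $S$ of squares, let $t(S)$ count the pairs $(v,c)$ such that all four squares of $v$ in the cycle $c$ lie in $S$. Put $\lambda=(2-2\alpha)M$. By (7), the total absolute weight of the states with assignment $k$ is at most

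$$
C\,2^{\sum_\ell\phi(S_\ell)},\qquad \phi(S)=t(S)-(\lambda-1)|S|-6. \tag{12}
$$

*Step 2: maximizing $\phi$.* Let $m_p\in[1,M]$ be the number of squares of $S$ in the plane $p$. A hypercuboid is uniquely specified by one square in $p$ and one in $\bar p$. Hence exactly $m_pm_{\bar p}$ hypercuboids have both of these squares in $S$.

The cycle $\{p,\bar p,q,\bar q\}$ therefore contributes at most $\frac12(m_pm_{\bar p}+m_qm_{\bar q})$ to $t(S)$. Summing over cycles gives

$$
t(S)\le\sum_{\rm pairs}m_pm_{\bar p}. \tag{13}
$$

It follows that $\phi(S)\le\sum_{\rm pairs}\psi(m_p,m_{\bar p})$, where

$$
\psi(m,m')=mm'-(\lambda-1)(m+m')-2 .
$$

This function is affine in each argument, so its values on $[1,M]^2$ are convex combinations of its corner values. These are

$$
\psi(M,M)=\frac{\kappa_+}3,\qquad \psi(1,1)=\frac{\kappa_-}3,\qquad
\psi(1,M)=\psi(M,1)=\frac{\kappa_++\kappa_-}6-\frac{(M-1)^2}2 .
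$$

Moreover $\kappa_+-\kappa_-=12M(M-1)(\alpha-\alpha_N)$.

For $\alpha>\alpha_N$, the unique maximizer of $\phi$ is thus the set of all squares, with value $\kappa_+$.

For $\alpha<\alpha_N$ we have $\phi\le\kappa_-$, with equality exactly when all $m_p=1$ and $t(S)=3$. In that case each complementary pair specifies one hypercuboid, and $t(S)=3$ says that the three coincide. So the maximizers are the sets $S(v)$ consisting of the six squares of one hypercuboid.

In both cases, every other set falls short of the maximum by at least some $\eta>0$.

*Step 3: the extended phase.* The number of non-maximizing levels is $r=L-\min_fk_f$. At most $(r+1)^{6M}$ assignments have a given $r$. By (12), the states with $r>R$ have total absolute weight at most

$$
C\Lambda^{\kappa_+}\sum_{r>R}(r+1)^{6M}2^{-\eta r}. \tag{14}
$$

So the states with some $j_f<\delta\Lambda$ become negligible as $\delta\to0$, uniformly in $\Lambda$. On the remaining states (3) holds uniformly, and (8) is a Riemann sum for (9).

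The same decomposition applies to (9), with (5) in place of (7) and with scales unbounded below. It shows that (9) is finite. This proves (ii) and one direction of (i).

For the other direction, consider the region of (9) in which all spins outside $S(v)$ lie in $[2^{-r-1},2^{-r}]$. By (5), for large $r$ it contributes $\asymp2^{r(\kappa_--\kappa_+)}$. The sum over $r$ diverges when $\alpha\le\alpha_N$.

*Step 4: the collapsed phase.* If one level set equals $S(v)$, so do all later ones. An assignment with $r<L$ non-maximizing levels therefore has $k_f=L$ on some $S(v)$ and $k_f\le r$ elsewhere. For every $r\le L$ there are at most $N^4(r+1)^{6M}$ assignments, so (14) holds with $\kappa_-$ in place of $\kappa_+$. We may thus take the limit term by term, with $v$ and the spins outside $S(v)$ held fixed.

The spins of $v$ are $J_p-O(1)$. By (3), it contributes $(1+o(1))\hat{\mathcal A}^{(\alpha)}(J)$.

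Any other hypercuboid shares at most three lattice coordinates with $v$. If it shares two, it has one large spin. If it shares three, it has the three large spins of a cuboid. Otherwise it has none. Lemma 2 applies in the first two cases.

Each large square lies in $M-1$ hypercuboids other than $v$. Together, these other hypercuboids therefore contribute

$$
\prod_pD(J_p)^{(\alpha-1)(M-1)}\Big[\,w(j)\prod_{f\notin S(v)}D(j_f)^{M\alpha}+o(1)\Big].
$$

Here $w(j)$ is a product of factors $\mathcal B$ and $w_P$. It is independent of $\alpha$ and $X$, and $w(0)=1$. By (2), the prefactor turns $\hat{\mathcal A}^{(\alpha)}(J)$ into $\hat{\mathcal A}^{(\alpha')}(J)$.

Permuting lattice slices shows that all $N^4$ choices of $v$ contribute equally. This gives (10), with

$$
\zeta_N(\alpha)=\sum_jw(j)\prod_{f\notin S(v)}D(j_f)^{M\alpha}.
$$

By the tail bound, this Dirichlet series converges absolutely for $\alpha<\alpha_N$, so it is analytic there. As $\alpha\to-\infty$ only the term $j=0$ survives, and $\zeta_N\to1$. Its zeros are therefore isolated. ∎

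For $\gamma=0$ every $w(j)$ is a square, so $\zeta_N\ge1$ and there are no exceptional couplings.

## IV. The renormalization step

### A. Truncation of the flow

In the extended phase we project the flow onto $\alpha$ as in [3], by matching the variance of the 4-volume of one of two glued coarse hypercuboids. That letter does not spell out the boundary data or the normalization, so we specify them here.

Glue the two hypercuboids in the $t$ direction. Their three common spatial spins equal $J$. Their temporal spins are $K_i$ and $2J-K_i$. The 4-volume is $(\prod_pJ_p)^{1/3}$ [2]. By Hölder's inequality, the two volumes add up to that of the undivided region exactly when $K_1=K_2=K_3=:K$. We impose this and sum over $K$. The first hypercuboid then has the volume fraction $x=K/2J$.

On the fine lattice, each coarse hypercuboid becomes a block of $N^4$. The two blocks share their spatial spins, and all fine spins are summed over. Each coarse face is weighted by the number of ways of splitting its spin, raised to a power $-\theta$ with $0\le\theta\le1$. This covers the plain sum ($\theta=0$), the normalized superposition ($\theta=\frac12$) and the average ($\theta=1$).

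With large-spin amplitudes, $x$ has the unnormalized density

$$
G_N(\alpha,x)=[x(1-x)]^{-3\theta(M-1)}\int dj\,\prod_F\delta\Big(J_F-\sum_{f\subset F}j_f\Big)\prod_v\hat{\mathcal A}_{\infty,v}. \tag{15}
$$

The nine coarse faces have $J_F=1$, $2x$ or $2(1-x)$, three of each. Let $\Delta_N(\alpha)$ be the variance of $x$. The RG step $\alpha\mapsto\alpha'$ is defined by

$$
\Delta_1(\alpha')=\Delta_N(\alpha). \tag{16}
$$

The step studied in [3] has $N=2$. Put

$$
\tilde\alpha_N=\frac{18M^2-27M+11+3\theta(M-1)}{6M(4M-3)},\qquad\text{so that}\quad \tilde\alpha_2=\frac{191+9\theta}{312}.
$$

**Theorem 2.** *Let $N\ge2$ and $0\le\theta\le1$.*

*(i) The density (15) is normalizable exactly for $\alpha>\tilde\alpha_N$. There, (16) defines a real-analytic map, and the variances computed from the exact amplitudes converge locally uniformly to $\Delta_N$ and $\Delta_1$ as $J\to\infty$.*

*(ii) The map has a UV-attractive fixed point $\alpha_*$, that is, one at which $\alpha'-\alpha$ changes sign from negative to positive. For all large $J$, the exact coarse and fine variances agree at a coupling that tends to $\alpha_*$.*

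*(iii) There is an absolute constant $C$ such that every fixed point satisfies*

$$
\frac34-\frac5{8N^2}<\tilde\alpha_N<\alpha_*<\frac34+\frac CN .
$$

### B. Proof of Theorem 2

*Step 1: the coarse lattice.* Put $y=2x-1$, and let $h(\tau)$ be the value of $h$ for spatial spins $1$ and temporal spins $\tau$. From (3),

$$
G_1\propto\frac{(1-y^2)^{6\alpha-3}}{(4-y^2)^3}\,h(1+y)\,h(1-y). \tag{17}
$$

This is normalizable for $\alpha>\frac13$. There

$$
\frac{d\Delta_1}{d\alpha}=\frac32\,\mathrm{Cov}\big(y^2,\ln(1-y^2)\big)<0 .
$$

The distribution concentrates at $y=\pm1$ as $\alpha\downarrow\frac13$, and at $y=0$ as $\alpha\to\infty$. So $\Delta_1$ is a decreasing bijection from $(\frac13,\infty)$ to $(0,\frac14)$ with an analytic inverse. Convergence of the exact coarse variance follows from (3), (7) and dominated convergence.

*Step 2: power counting on the fine lattice.* By symmetry assume $K\le J$. Assign scales as in Sec. III, with $L$ the largest integer such that $2^L\le J/M$. For the temporal squares of the first block, cap the scales instead at

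$$
L'=\min\big(L,\lfloor\log_2(1+K/M)\rfloor\big).
$$

The constraints determine six spins of scale $L$. They determine only two of scale $L'$, because $K$ is summed over. Together with the normalization, this gives a factor $2^{-3\sigma L'}$ times a fixed power of $2^L$, where $\sigma=\frac23+\theta(M-1)$.

Each complementary pair now consists of two kinds of plane. The spatial one has $M$ squares, each in $2M$ hypercuboids. The temporal one has $2M$ squares, each in $M$ hypercuboids. Inequality (13) holds as before.

Let a level set contain $m$ spatial and $m'$ temporal squares of a given pair. Put $\chi=1$ for levels $\ell\le L'$ and $\chi=0$ otherwise. Then $m\in[1,M]$. Also $m'\in[2,2M]$ if $\chi=1$, and $m'\in[1,M]$ if $\chi=0$. The exponent of this level falls short of that of the full set by at least $\sum_{\rm pairs}E_\chi(m,m')$, where

$$
E_\chi(m,m')=2M^2-mm'-(2\lambda-1)(M-m)-(\lambda-1)(2M-m')-\sigma(1-\chi).
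$$

Again only the corners matter. With $\lambda_c=(2M^2+3M-3-\sigma)/(4M-3)$, their values are

$$
\begin{aligned}
E_1(M,2M)&=0, & E_0(1,1)&=(4M-3)(\lambda_c-\lambda),\\
E_1(1,2)&=(M-1)(2M+5-4\lambda), & E_0(1,M)&=E_0(1,1)+(M-1)(\lambda-2),\\
E_1(1,2M)&=(M-1)(2M+1-2\lambda), & E_0(M,1)&=E_0(1,1)+2(M-1)(\lambda-1),\\
E_1(M,2)&=2(M-1)(M+1-\lambda),\qquad & E_0(M,M)&=E_0(1,1)+(M-1)(3\lambda-M-3).
\end{aligned}
$$

The value $\lambda=\lambda_c$ corresponds to $\alpha=\tilde\alpha_N$. Since $M\ge4$ and $\frac23\le\sigma\le M-\frac13$,

$$
\frac M2+\frac12<\lambda_c<\frac M2+\frac54 .
$$

This gives $\frac34-\frac5{8M}<\tilde\alpha_N<\frac34$. It also shows that at $\lambda_c$ all corner values other than $E_1(M,2M)$ and $E_0(1,1)$ are strictly positive.

Every corner value except $E_1(M,2M)$ increases strictly with $\alpha$. So for $\alpha>\tilde\alpha_N$ the full set is the unique maximizer. Step 3 of Sec. III then gives normalizability and the convergence of the exact variance. Analyticity follows by dominated convergence.

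*Step 3: behaviour at the threshold.* Set $\alpha=\tilde\alpha_N$. Consider the region in which the spins of one hypercuboid of the second block are of order one, and all other spins are of order $2^{-r}$. By (5) it contributes $\asymp2^{-3rE_0(1,1)}=1$. So $\int G_N\,dx$ diverges. Since the spins are bounded above, it also diverges for all smaller $\alpha$. This completes (i).

If $x$ is restricted to $[\delta,1-\delta]$, only boundedly many levels have $\chi=0$. For $\chi=1$ the full set is still the unique maximizer. The restricted integral is therefore finite at $\tilde\alpha_N$, and stays bounded as $\alpha\downarrow\tilde\alpha_N$. By Fatou's lemma, the full integral tends to infinity.

Hence the distribution of $x$ concentrates at the endpoints, $\Delta_N\to\frac14$, and $\alpha'\to\frac13$. In particular,

$$
\alpha'<\alpha\qquad\text{for $\alpha$ just above }\tilde\alpha_N. \tag{18}
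$$

*Step 4: large couplings.* In this step the constants are independent of $N$, $\alpha$ and $\theta$. Let $\beta=2\alpha-\frac32>0$ and write

$$
\hat{\mathcal A}_\infty\propto e^{-Q}\prod_pj_p^\beta,\qquad
e^{-Q}=\frac h{h_{\max}}\prod_c\frac{4\prod_{p\in c}j_p^{-1/4}}{\sum_{p\in c}j_p^{-1}} .
$$

By (4) and the inequality of arithmetic and geometric means, $Q\ge0$, with equality at equal spins. As a function of the $\ln j_p$ it is smooth, invariant under a common shift, and grows at most linearly. Hence

$$
Q\le C\sum_p\ln^2(Mj_p).
$$

Let $\langle\cdot\rangle_0$ denote the expectation with all factors $e^{-Q}$ omitted. Under it, $x$ and the area fractions of the nine coarse faces are independent. The fractions of each face are Dirichlet distributed, with a common parameter of at least $1+M\beta$. The density of $y$ is proportional to $(1-y^2)^n$, where

$$
n=3M^2\beta+3(1-\theta)(M-1)\ge3M^2\beta .
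$$

Each $Mj_f$ is thus a product of at most two variables of the form $rY$, with $Y\sim\mathrm{Beta}(s,(r-1)s)$ and $s\ge1+M\beta$. The digamma function $\Psi$ satisfies $0\le\ln s-\Psi(s)\le1/s$, and $\Psi'(s)\le2/s$ for $s\ge1$. These bounds on the mean and variance of $\ln(rY)$ give $\langle\ln^2(rY)\rangle_0\le3/s$. Summing over the $2M^2$ hypercuboids,

$$
q:=\Big\langle\sum_vQ_v\Big\rangle_0\le\frac{CM}\beta .
$$

By Jensen's inequality, $\langle e^{-\sum Q_v}\rangle_0\ge e^{-q}$. So the true measure has density at most $e^q$ with respect to the reference measure. Using $e^{y^2}\le(1-y^2)^{-1}$ and $1-y^2\le(1-y^2/2)^2$, we obtain

$$
e^{n\langle y^2\rangle/2}\le\big\langle e^{ny^2/2}\big\rangle
\le e^q\,\frac{\int_{-1}^1(1-y^2)^{n/2}\,dy}{\int_{-1}^1(1-y^2)^n\,dy}\le\sqrt2\,e^q .
$$

Since $\Delta_N=\langle y^2\rangle/4$, this gives

$$
\Delta_N\le\frac{\ln2}{12M^2\beta}+\frac C{M\beta^2}. \tag{19}
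$$

On the coarse lattice, Laplace's method applied to (17) gives $24\beta\Delta_1\to1$ as $\beta\to\infty$. Comparing with (19), for each $N\ge2$ we have $\Delta_N<\Delta_1$ at large $\alpha$. Thus $\alpha'>\alpha$ there.

By continuity, $(1+\beta)\Delta_1$ has a positive lower bound on $\beta\ge0$. By (19), $(1+\beta)\Delta_N$ lies below this bound whenever $\beta\ge C'/N$, provided that $C'$ and $N$ are large. Enlarging $C'$ covers the finitely many remaining $N$. This proves (iii).

*Step 5: the fixed point.* The analytic function $\alpha'-\alpha$ is negative near $\tilde\alpha_N$ by (18), and positive at large $\alpha$. It therefore has an isolated zero $\alpha_*$ at which it changes sign from negative to positive. There $d\alpha'/d\alpha\ge1$. The local inverse map, which describes refinement, exists and attracts nearby couplings to $\alpha_*$.

The difference $\Delta_N-\Delta_1$ also changes sign at $\alpha_*$. By the locally uniform convergence in (i), so does the difference of the exact variances, in any given neighbourhood of $\alpha_*$, once $J$ is large. ∎

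## V. Diffeomorphism symmetry at the fixed point

Varying $x$ displaces the hyperplane between the two coarse hypercuboids. Vertex displacement symmetry in the sense of [2,3] means that the weight does not depend on $x$. The variance would then be $\frac1{12}$.

Eq. (17) reproduces the special coupling reported in [3]. In $h(\tau)$, one $u_\mu$ equals $\frac18$ and the other three equal $\tau/[2(1+\tau)^2]$. At $\tau=1$, Eq. (4) gives $\partial\ln h/\partial u_\mu=\frac{44}{75}$. Hence

$$
\ln G_1=\text{const}-6\Big(\alpha-\frac{91}{150}\Big)y^2+O(y^4).
$$

At $\alpha=\frac{91}{150}$ the symmetry holds to second order in the displacement. The fixed points lie strictly above this value, since $\frac{91}{150}<\frac{191}{312}\le\tilde\alpha_N$. On finer lattices even the variance detects the breaking.

**Corollary.** *For $N\ge3$, every fixed point has $\Delta_N(\alpha_*)=\Delta_1(\alpha_*)<\frac1{12}$. As $N\to\infty$, this variance tends to $\Delta_1(\frac34)<\frac1{12}$.*

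*Proof.* By (4), $h(1+y)$ and $h(1-y)$ both decrease with $|y|$. For $\alpha\ge\frac58$, the first factor in (17) decreases strictly with $|y|$. So $\Delta_1(\alpha)$ is smaller than the variance of the uniform distribution. By Theorem 2(iii), $\alpha_*>\frac58$ for $N\ge3$, and $\alpha_*\to\frac34$. ∎

Thus neither the coarse nor the fine weight is invariant at these fixed points, and the breaking persists under infinite refinement.

## VI. Discussion and Outlook

We have determined the phase structure of the hypercuboidal EPRL-FK block from its exact amplitudes.

- The transition lies at $\alpha_N=\frac34(1-N^{-2})$, for every admissible $\gamma$. For 16 hypercuboids this is $\frac9{16}=0.5625$, in agreement with the random walk estimate $0.56$ of [3]. The customary choices $\alpha=\frac12$ and $\alpha=1$ lie on opposite sides of the transition for every $N$.
- The large-spin approximation is valid above $\alpha_N$ and diverges at and below it. In the collapsed phase the renormalized amplitude is again hypercuboidal, with the explicit flow (10).
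- A UV-attractive fixed point exists at every refinement level and survives the use of exact amplitudes. For $N=2$ it exceeds $\frac{191}{312}\approx0.612$, which is consistent with $0.64\pm0.04$.
- The transition point and the fixed point both tend to $\frac34$. This establishes, for these observables and without a conjecture, the role of scale invariance anticipated in [2,6]. The closeness of the fixed point to $\frac{91}{150}$ is a property of the smallest lattice.

The results have several limits. The transition is defined by taking the boundary areas to infinity at fixed $N$, and $N\to\infty$ is taken afterwards. We have not proved that the exact amplitude is positive, which would exclude zeros of $\zeta_N$. Theorem 2 gives neither the uniqueness of the fixed point nor its numerical value at $N=2$. It concerns the boundary data and measures of Sec. IV, and does not cover variants restricted to geometric fine spins.

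Most importantly, quantum cuboids carry no curvature. For curved configurations such as those of [5] the leading amplitudes oscillate, so the bounds on absolute values used here would have to be supplemented by control of cancellations.
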